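\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
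\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Galois Actions on the Spherical Completion of $\bbC_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a finite extension of $\bbQ_p$. We prove that the action of its
absolute Galois group on $\bbC_p$ does not extend to an isometric action on the
spherical completion $\bbL_p$, even as an action of an abstract group. We also
find the smallest spherically complete algebraically closed field to which it
does extend. Finally, we identify the canonical Frobenius of $\bbL_p$ with the
Frobenius at infinity of the Katz--Gabber extension, which determines the
conjugacy classes asked about by Efimov.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $K$ be a finite extension of $\bbQ_p$, let $G_K=\Gal(\bar K/K)$, and let
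$\bbC_p$ be the completion of $\bar K$. The field $\bbC_p$ is not spherically
complete. Its spherical completion is the $p$-adic Mal'cev--Neumann field
$\bbL_p$ of series $\sum_{x\in\bbQ}[a_x]p^x$ with $a_x\in\bar\bbF_p$ and
well-ordered support (cf. \cite{Poonen}). One passes to such a field in order to
use the Hahn--Banach theorem (cf. \cite[Proposition 9.2]{Schneider}), and
spherically complete fields also appear in the classification of $p$-divisible
groups (cf. \cite[Section 5.2]{SW}). Since $p$-adic Hodge theory rests on the
action of $G_K$ on $\bbC_p$, one would like to keep this action.

Let $\Aut(\bbL_p/K)$ be the group of valuation-preserving $K$-automorphisms of
$\bbL_p$. By Kaplansky's uniqueness theorem \cite{Kaplansky}, every single
element of $G_K$ extends to $\bbL_p$, so the restriction map
\begin{equation}\label{eq:res}
\Aut(\bbL_p/K)\longrightarrow G_K
\end{equation}
is surjective. Poonen showed that its kernel is very large
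(cf. \cite[Proposition 11]{Poonen}). The first problem of this article is to
decide whether the extensions can be chosen compatibly with composition, that
is, whether \eqref{eq:res} splits. We know of no treatment of it in the
literature.

The tame quotient of $G_{\bbQ_p}$ does act on $\bbL_p$: one can apply an
automorphism of $\bar\bbF_p$ to the coefficients, and multiply the monomials
$p^x$ by roots of unity. These automorphisms were used by Poonen
\cite[Corollary 8]{Poonen} and by Wang and Yuan \cite{WY} to constrain the
expansions of algebraic numbers. Among them is the canonical Frobenius
\[
\varphi\Bigl(\sum [a_x]p^x\Bigr)=\sum [a_x^p]p^x .
\]
More generally, every uniformizer $\pi$ of a local field gives a field of series
in $\pi$ with a Frobenius $\varphi_\pi$. Kontsevich asked how $\varphi$ acts on
$\mu_{p^\infty}$. It acts by inversion, as a special case of the following
result (cf. \cite{Efimov}).

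\begin{theorem}[Efimov]\label{thm:efimov}
Under the Artin map, the restriction of $\varphi_\pi$ to the maximal abelian
extension corresponds to $-\pi$.
\end{theorem}

This determines $\varphi_\pi$ only in the abelianized Galois group. In the
introduction of \cite{Efimov}, Efimov raises the problem of understanding its
conjugacy class in the whole Weil group. This is the second problem that we
treat.

\subsection{Main results}
\paragraph*{\textbf{Convention}}
Valuations are real-valued and written $v$, with $v(p)=1$ in characteristic
zero. A valued field $L$ has valuation ring $\calO_L$, maximal ideal $\frakm_L$
and residue field $k_L$. We put $\frakc=2^{\aleph_0}$. If $L$ is a valued
extension of $\bbC_p$, we say that a subgroup $\Gamma\subseteq G_K$ \emph{lifts}
to $L$ if there is a homomorphism $\Gamma\to\Aut(L/K)$ whose composite with
restriction to $\bar K$ is the inclusion. We do not ask $\Gamma$ to be closed or
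the homomorphism to be continuous.

The first problem has a negative answer, and the failure is already visible on
finitely many elements (cf. Theorem \ref{thm:main} and Corollary \ref{cor:main}).

\begin{theorem*}
There is a finitely generated subgroup $\Gamma_K\subseteq G_K$ with the
following property. If $\Gamma_K$ lifts to a spherically complete algebraically
closed extension $L$ of $\bbC_p$, then
\[
v(L^\times)=\bbR\qquad\text{and}\qquad |k_L|\geq\frakc .
\]
In particular, no open subgroup of $G_K$ lifts to $\bbL_p$.
\end{theorem*}

Thus spherical completion cannot be made functorial, even for isomorphisms of
complete algebraically closed fields. The proof uses continuum many series of
the shape $\sum_n p^{q_n}$, where $q_n$ increases to a real number $\gamma$ so
quickly that the series is Galois invariant up to precision $\gamma$. If $L$ is
too small, a difference of two of these series is invariant to a strictly better
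precision. This produces an almost invariant element of valuation $v(\pi)/p$,
which is incompatible with the Brauer group of $K$.

Almost invariant sums of $p$-power roots of a uniformizer were used by Le Borgne
\cite{LeBorgne} in his study of the Ax--Sen--Tate theorem. The use of a Brauer
class as an obstruction to a Galois section comes from work on the $p$-adic
section conjecture (cf. \cite{Pop,Stix}).

Both bounds in the theorem are attained (cf. Theorem \ref{thm:minimal}).

\begin{theorem*}
Let $\Omega_p=W(k)((p^{\bbR}))$, where $k$ is the algebraically closed field of
characteristic $p$ and cardinality $\frakc$. Then $G_K$ lifts to $\Omega_p$.
Every spherically complete algebraically closed extension of $\bbC_p$ to which
$G_K$ lifts contains a copy of $\Omega_p$.
\end{theorem*}

For the second problem, let $\bbF_q$ be the residue field of $K$. Tilting and
the theorem of Katz and Gabber give isomorphisms
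\[
G_{K(\pi^{1/p^\infty})}\cong G_{\bbF_q((t))}\cong\Gal\bigl(\calK/\bbF_q(t)\bigr),
\]
where $\calK$ is a certain extension of $\bbF_q(t)$, unramified outside
$\{0,\infty\}$ and tame at $\infty$. The next statement describes
$\varphi_\pi$ without any reference to series (cf. Theorem \ref{thm:frob}).

\begin{theorem*}
Under these isomorphisms, $\varphi_\pi$ fixes a place of $\calK$ above
$t=\infty$. Up to conjugation by wild inertia, it is the only element that fixes
such a place, fixes $t^{1/m}$ for all $m$ prime to $p$, and induces
$a\mapsto a^q$ on $\bar\bbF_q$.
\end{theorem*}

\begin{remark}
The Brauer class that we use vanishes on the inertia group of $K$. Our method
therefore does not decide whether the inertia group lifts to $\bbL_p$.
\end{remark}

\section{Almost invariant elements}\label{sec:almost}
We recall the structure of spherically complete fields in Section
\ref{sub:spherical}. In Section \ref{sub:construction} we construct almost
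invariant elements and study the fields that they generate. Throughout, $\pi$ is
a uniformizer of $K$ and $\bbF_q$ is its residue field.

\subsection{Spherically complete extensions of $\bbC_p$}\label{sub:spherical}
A valued field is \emph{spherically complete} if every nested sequence of closed
balls in it has a common point. An extension is \emph{immediate} if it changes
neither the value group nor the residue field. For an algebraically closed field
$k$ of characteristic $p$ and a divisible group
$\bbQ\subseteq\Lambda\subseteq\bbR$, let $W(k)((p^\Lambda))$ be the field of
series $\sum_{x\in\Lambda}[a_x]p^x$ with $a_x\in k$ and well-ordered support.

\begin{theorem}[Kaplansky, Poonen]\label{thm:KP}\leavevmode
\begin{enumerate}
\item The field $W(k)((p^\Lambda))$ is spherically complete and algebraically
closed, with value group $\Lambda$ and residue field $k$
\textup{(cf. \cite[Theorem 1, Proposition 6]{Poonen})}.
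\item Let $E,E'$ be algebraically closed valued fields, with spherically
complete immediate extensions $L,L'$. Every isomorphism of valued fields
$E\to E'$ extends to an isomorphism of valued fields $L\to L'$
\textup{(cf. \cite[Theorem 5]{Kaplansky})}.
\end{enumerate}
\end{theorem}

We regard $\bbC_p$ as a subfield of $\bbL_p=W(\bar\bbF_p)((p^\bbQ))$, and hence
of all the fields $W(k)((p^\Lambda))$.

\begin{lemma}\label{lem:classify}
Let $L$ be a spherically complete algebraically closed extension of $\bbC_p$
with value group $\bbR$. Then $L\cong W(k_L)((p^\bbR))$ as a valued extension of
$\bbC_p$.
\end{lemma}
\begin{proof}
Choose real numbers $\gamma_i$ forming a $\bbQ$-basis of $\bbR/\bbQ$, and a
transcendence basis $(\bar y_j)$ of $k_L$ over $\bar\bbF_p$. In each of the two
fields, choose elements $x_i$ of valuation $\gamma_i$ and lifts $y_j$ of
$\bar y_j$. The valuation of a polynomial in the $x_i,y_j$ over $\bbC_p$ is the
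least valuation of its terms. So the two subfields $\bbC_p(x_i,y_j)$ are
isomorphic as valued fields, and hence so are their algebraic closures. The two
given fields are immediate extensions of these algebraic closures, and Theorem
\ref{thm:KP} applies.
\end{proof}

\subsection{Construction of almost invariant elements}\label{sub:construction}
Let $L$ be a spherically complete extension of $\bbC_p$ and let
$\Gamma\subseteq G_K$ be a subgroup with a fixed lift to $L$. For
$\gamma\in\bbR$, put
\[
B_\gamma=\{z\in L: v(z)\geq\gamma\},\qquad B_\gamma^+=\{z\in L: v(z)>\gamma\}.
\]
The quotient $B_\gamma/B_\gamma^+$ is a $k_L$-vector space, of dimension $1$ if
$\gamma\in v(L^\times)$ and of dimension $0$ otherwise.

\begin{definition}\label{def:almost}
An element $x\in L$ is \textbf{almost invariant} if there are $\gamma\in\bbR$
and $\delta>0$ such that
\begin{enumerate}
\item $\sup_{c\in\bar K}v(x-c)=\gamma$, and this supremum is not attained;
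\item $v(\sigma x-x)\geq\gamma+\delta$ for all $\sigma\in\Gamma$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:exist}
Suppose that $\Gamma$ is finitely generated and that
$|B_\gamma/B_\gamma^+|<\frakc$ for some $\gamma\in\bbR$. Then $L$ contains an
almost invariant element.
\end{proposition}
\begin{proof}
For $n\geq1$, let $q_n=(\lceil p^n\gamma\rceil-1)/p^n$, so that
\[
\gamma-p^{-n}\leq q_n<\gamma .
\]
Let $c_n=p^{q_n}\in\bar K$. Since $c_n^{p^n}\in\bbQ$, we have
$\sigma c_n/c_n\in\mu_{p^n}$ for $\sigma\in G_K$. Every $\zeta\in\mu_{p^n}$
satisfies $v(\zeta-1)\geq\frac1{p^{n-1}(p-1)}>p^{-n}$. Therefore
\begin{equation}\label{eq:cn}
v(\sigma c_n-c_n)\geq\gamma\qquad(\sigma\in G_K).
\end{equation}

Fix an infinite set $N$ of positive integers on which $n\mapsto q_n$ is strictly
increasing. For a subset $S\subseteq N$, the balls
\[
\sum_{i\in S,\ i<n}c_i+B_{q_n}\qquad(n\in N)
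\]
are nested, so they have a common point $x_S\in L$. By \eqref{eq:cn}, each of
these balls is stable under $\Gamma$. Letting $n\to\infty$, we get
\begin{equation}\label{eq:xS}
\sigma x_S-x_S\in B_\gamma\qquad(\sigma\in\Gamma).
\end{equation}
If $S\neq S'$ and $n$ is the least element of their symmetric difference, then
$v(x_S-x_{S'})=q_n<\gamma$. Thus the $x_S$ are pairwise distinct modulo
$B_\gamma$.

Let $\sigma_1,\dots,\sigma_r$ generate $\Gamma$. By \eqref{eq:xS} we have a map
\[
\{S: S\subseteq N\}\longrightarrow (B_\gamma/B_\gamma^+)^r,\qquad
S\longmapsto(\sigma_ix_S-x_S)_{1\leq i\leq r}.
\]
Its source has cardinality $\frakc$ and its target has smaller cardinality, so
it has an uncountable fibre. Fix $S_0$ in this fibre. The image of $\bar K$ in
$L/B_\gamma$ is countable, because $\bar\bbQ$ is dense in $\bar K$. Hence there
is an $S$ in the same fibre such that
\[
x=x_S-x_{S_0}\notin\bar K+B_\gamma .
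\]
For each $n\in N$, the element $x$ lies in $\bar K+B_{q_n}$. This proves the
first condition of Definition \ref{def:almost}.

As $S$ and $S_0$ lie in the same fibre, we have $v(\sigma_ix-x)>\gamma$ for
$1\leq i\leq r$. Choose $\delta>0$ such that these $r$ valuations are at least
$\gamma+\delta$. The stabilizer in $\Gamma$ of the class of $x$ in
$L/B_{\gamma+\delta}$ contains every $\sigma_i$, so it equals $\Gamma$. This is
the second condition.
\end{proof}

\begin{proposition}\label{prop:field}
Suppose that $\Gamma$ is dense in $G_K$, and let $x$ be almost invariant, with
$\gamma,\delta$ as in Definition \ref{def:almost}. Then:
\begin{enumerate}
\item $v(\sigma f/f-1)\geq\delta$ for all $f\in K(x)^\times$ and
$\sigma\in\Gamma$;
\item the residue field of $K(x)$ is $\bbF_q$;
\item the value group of $K(x)$ is $\bbZ[1/p]\cdot v(\pi)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $x\notin\bar K$. Let $f\in K(x)^\times$, and factor it as
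$f=a\prod_i(x-b_i)^{n_i}$ with $a\in K^\times$, $b_i\in\bar K$ and $n_i\in\bbZ$.

(1) Since $f$ is a rational function of $x$ with coefficients in $K$, we have
\[
\frac{\sigma f}{f}=\prod_i\Bigl(1+\frac{\sigma x-x}{x-b_i}\Bigr)^{n_i}.
\]
Here $v(\sigma x-x)\geq\gamma+\delta$ and $v(x-b_i)<\gamma$, so every factor lies
in the group $1+B_\delta$.

(2) Choose $c\in\bar K$ with $v(x-c)>v(x-b_i)$ for all $i$, and put
$b=a\prod_i(c-b_i)^{n_i}\in\bar K^\times$. Then $f/b\in1+\frakm_L$. Together
with (1), this gives
\begin{equation}\label{eq:b}
\sigma b/b\in1+\frakm_L
\end{equation}
for $\sigma\in\Gamma$. The stabilizer of $b$ is open and $\Gamma$ is dense, so
\eqref{eq:b} holds for all $\sigma\in G_K$. If $v(f)=0$, then $f$ and $b$ have
the same residue. It is an element of $\bar\bbF_q$ fixed by $G_K$, hence lies in
$\bbF_q$.

(3) Let $E/K$ be a finite Galois extension containing $b$. Let $P$ be its wild
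inertia group, of order $p^m$, and let $E'=E^P$. The element
$b'=\prod_{\sigma\in P}\sigma b\in E'$ has valuation $p^mv(f)$ and again
satisfies \eqref{eq:b}. As $E'/K$ is tame, there is $\theta\in\calO_{E'}$ with
$\Tr_{E'/K}(\theta)=1$. Then
\[
\frac{\Tr_{E'/K}(\theta b')}{b'}
=\sum_{\sigma\in\Gal(E'/K)}\sigma\theta\cdot\frac{\sigma b'}{b'}
\equiv1\pmod{\frakm_L}.
\]
Hence $p^mv(f)\in v(K^\times)$. This shows that the value group of $K(x)$ lies
between $\bbZ\cdot v(\pi)$ and $\bbZ[1/p]\cdot v(\pi)$.

If it were not the larger group, it would equal $p^{-j}\bbZ\cdot v(\pi)$ for some
$j\geq0$. The completion of $K(x)$ would then be a complete discretely valued
extension of $K$ with ramification index $p^j$ and residue degree $1$, hence a
finite extension of $K$. This contradicts $x\notin\bar K$.
\end{proof}

\begin{corollary}\label{cor:w}
Under the hypotheses of Proposition \ref{prop:field}, there is $w\in L^\times$
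such that
\begin{equation}\label{eq:w}
w^p/\pi\in1+\frakm_L\qquad\text{and}\qquad
v(\sigma w/w-1)\geq2\quad\text{for all }\sigma\in\Gamma .
\end{equation}
\end{corollary}
\begin{proof}
For $z\in1+\frakm_L$ we have $v(z^p-1)\geq\min\{p\,v(z-1),\,v(z-1)+1\}$. So there
is an $n$ such that $z^{p^n}\in1+B_2$ for all $z\in1+B_\delta$. By Proposition
\ref{prop:field}, there is $f\in K(x)$ with $v(f)=p^{-n-1}v(\pi)$, and the unit
$f^{p^{n+1}}/\pi$ has its residue in $\bbF_q^\times$. Multiplying $f$ by a
$(q-1)$-th root of unity, we may assume that this residue is $1$. Then
$w=f^{p^n}$ satisfies \eqref{eq:w}, by the first assertion of Proposition
\ref{prop:field}.
\end{proof}

\section{Application of almost invariant elements to the lifting problem}
\paragraph*{\textbf{Convention}}
The cohomology of $G_K$ is continuous cohomology. The cohomology of a subgroup
denoted $\Gamma$, $\Gamma'$ or $\Gamma_K$ is its cohomology as an abstract group.

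In Section \ref{sub:obstruction} we prove the main theorem, using two
cohomological propositions whose proofs occupy Section \ref{sub:brauer}. In
Section \ref{sub:minimal} we show that the theorem is sharp.

\subsection{The obstruction to lifting}\label{sub:obstruction}
Let $K'/K$ be the unramified extension of degree $p$, and let
$\chi\colon G_K\to\bbZ/p\bbZ$ be a character with kernel $G_{K'}$. Let
$\kappa(\pi)\in H^1(G_K,\mu_p)$ be the Kummer class of $\pi$, and put
\[
\alpha=\chi\cup\kappa(\pi)\in H^2(G_K,\mu_p).
\]
Up to sign, $\alpha$ is the Brauer class of the cyclic algebra $(\chi,\pi)$.
Since $\pi$ is not a norm from $K'$, we have $\alpha\neq0$
(cf. \cite[Chapter XIV]{Serre}).

\begin{theorem}\label{thm:main}
There is a finitely generated subgroup $\Gamma_K\subseteq G_K$ such that every
spherically complete algebraically closed extension $L$ of $\bbC_p$ to which
$\Gamma_K$ lifts satisfies $v(L^\times)=\bbR$ and $|k_L|\geq\frakc$.
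\end{theorem}
\begin{proof}
By Proposition \ref{prop:detect} below, $G_K$ has a finitely generated dense
subgroup $\Gamma_K$ with $\alpha|_{\Gamma_K}\neq0$. Suppose that $\Gamma_K$ lifts
to $L$, and that $v(L^\times)\neq\bbR$ or $|k_L|<\frakc$. In the first case take
$\gamma\notin v(L^\times)$, and in the second take $\gamma=0$. In both cases
$|B_\gamma/B_\gamma^+|<\frakc$.

Proposition \ref{prop:exist} gives an almost invariant element of $L$, and
Corollary \ref{cor:w} gives an element $w$ satisfying \eqref{eq:w}. By
Proposition \ref{prop:kill} below, $\alpha|_{\Gamma_K}=0$. This is a
contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Let $H$ be an open subgroup of $G_K$.
\begin{enumerate}
\item $H$ lifts neither to $\bbL_p$ nor to $W(\bar\bbF_p)((p^\bbR))$.
\item The action of $H$ on the tilt $\bbC_p^\flat$ does not extend to an action
by valuation-preserving automorphisms on its spherical completion
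$\bbL_p^\flat=\bar\bbF_p((t^\bbQ))$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first assertion, apply Theorem \ref{thm:main} to the fixed field of $H$.

For the second, the identification of $\bbL_p^\flat$ is recalled in the proof of
Lemma \ref{lem:tilt}. Let $I$ be the kernel of
$W(\calO_{\bbC_p^\flat})\to\calO_{\bbC_p}$. It is stable under $H$, and
\[
\calO_{\bbL_p}=W(\calO_{\bbL_p^\flat})/I\,W(\calO_{\bbL_p^\flat}).
\]
An action of $H$ on $\bbL_p^\flat$ would therefore induce an action on the ring
$\calO_{\bbL_p}$ extending the one on $\calO_{\bbC_p}$. A ring automorphism of
$\calO_{\bbL_p}$ fixes $p$, so it preserves $v$. This contradicts the first
assertion.
\end{proof}

\subsection{The Brauer class on abstract subgroups}\label{sub:brauer}
We use two finiteness results. The group $G_K$ is topologically finitely
generated (cf. \cite[Theorem 7.4.1]{NSW}). By the theorem of Nikolov and Segal
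\cite{NS}, every subgroup of finite index in a topologically finitely generated
profinite group is open.

\begin{proposition}\label{prop:detect}
There is a finitely generated dense subgroup $\Gamma\subseteq G_K$ such that
$\alpha|_\Gamma\neq0$ in $H^2(\Gamma,\mu_p)$.
\end{proposition}
\begin{proof}
The class $\alpha$ defines an extension of profinite groups
\[
1\longrightarrow\mu_p\longrightarrow\widetilde G\longrightarrow G_K\longrightarrow1
\]
with no continuous homomorphic section. Suppose that $\alpha|_\Gamma=0$ for every
finitely generated subgroup $\Gamma$. Then the set of homomorphic sections
$\Gamma\to\widetilde G$ is nonempty. It is finite, because each generator has
only $p$ preimages. The finitely generated subgroups form a directed set, so the
inverse limit of these finite sets is nonempty. An element of the limit is a
homomorphic section $s\colon G_K\to\widetilde G$.

The subgroup $s(G_K)$ has index $p$ in $\widetilde G$, and $\widetilde G$ is
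topologically finitely generated. Hence $s(G_K)$ is open, and so compact. The
continuous bijection $s(G_K)\to G_K$ is then a homeomorphism, and $s$ is
continuous. This is a contradiction.

Thus $\alpha|_\Gamma\neq0$ for some finitely generated $\Gamma$. This remains
true after we enlarge $\Gamma$ by finitely many topological generators of $G_K$.
\end{proof}

\begin{lemma}\label{lem:norm}
There is a power series $F\in1+X\calO_{K'}[[X]]$ such that
$\prod_{\tau\in\Gal(K'/K)}F^\tau=1+X$, where $\tau$ acts on the coefficients.
\end{lemma}
\begin{proof}
Suppose that $F_n\in1+X\calO_{K'}[X]$ satisfies the identity modulo $X^n$,
starting from $F_1=1$. Replacing $F_n$ by $F_n\cdot(1+aX^n)$ changes the product
by $\Tr_{K'/K}(a)X^n$ modulo $X^{n+1}$. The trace $\calO_{K'}\to\calO_K$ is
surjective, so a suitable $a$ gives $F_{n+1}$. Take $F=\lim F_n$.
\end{proof}

\begin{proposition}\label{prop:kill}
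Let $L$ be a complete algebraically closed extension of $\bbC_p$, and let
$\Gamma\subseteq G_K$ be a dense subgroup with a lift to $L$. If some
$w\in L^\times$ satisfies \eqref{eq:w}, then $\alpha|_\Gamma=0$.
\end{proposition}
\begin{proof}
Put $U_r=\{z\in L:v(z-1)\geq r\}$. Since $2>\frac1{p-1}$, the logarithm shows
that $z\mapsto z^p$ is a bijection from $U_2$ onto $U_3$. As $L$ is algebraically
closed, we obtain an exact sequence of $\Gamma$-modules
\[
1\longrightarrow\mu_p\longrightarrow L^\times/U_2
\xrightarrow{\ z\mapsto z^p\ }L^\times/U_3\longrightarrow1 .
\]
Let $\partial\colon(L^\times/U_3)^\Gamma\to H^1(\Gamma,\mu_p)$ be the connecting
map. Then $\partial(\pi)=\kappa(\pi)|_\Gamma$. By \eqref{eq:w}, the class of $w$
in $L^\times/U_2$ is fixed by $\Gamma$. Hence the class of $w^p$ in
$L^\times/U_3$ is fixed, and $\partial(w^p)=0$. So the element
$u=\pi/w^p\in1+\frakm_L$ satisfies
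\begin{equation}\label{eq:u}
v(\sigma u-u)\geq3\quad(\sigma\in\Gamma),\qquad
\partial(u)=\kappa(\pi)|_\Gamma .
\end{equation}

Let $\Gamma'=\Gamma\cap G_{K'}$. By density, $\Gamma/\Gamma'=\Gal(K'/K)$. Let $F$
be as in Lemma \ref{lem:norm}, and put $b=F(u-1)\in1+\frakm_L$. The coefficients
of $F$ are integral, so \eqref{eq:u} gives
\[
\sigma b=F^\sigma(\sigma u-1)\equiv F^\sigma(u-1)\pmod{U_3}
\qquad(\sigma\in\Gamma).
\]
Therefore the class of $b$ in $L^\times/U_3$ is fixed by $\Gamma'$, and its norm
from $\Gamma'$ to $\Gamma$ is the class of $\prod_\tau F^\tau(u-1)=u$.

Connecting maps commute with corestriction, so $\partial(u)=\cores(\beta)$ for
some $\beta\in H^1(\Gamma',\mu_p)$. By the projection formula,
\[
\alpha|_\Gamma=\chi|_\Gamma\cup\cores(\beta)
=\cores\bigl(\chi|_{\Gamma'}\cup\beta\bigr)=0,
\]
because $\chi$ vanishes on $\Gamma'$.
\end{proof}

\subsection{The smallest spherically complete field with a Galois action}
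\label{sub:minimal}
Recall that $\Omega_p=W(k)((p^\bbR))$, with $k$ algebraically closed of
characteristic $p$ and cardinality $\frakc$.

\begin{theorem}\label{thm:minimal}
The group $G_K$ lifts to $\Omega_p$. Moreover, let $L$ be a spherically complete
algebraically closed extension of $\bbC_p$.
\begin{enumerate}
\item If $G_K$ lifts to $L$, then $\Omega_p$ embeds in $L$ as a valued extension
of $\bbC_p$.
\item If $|k_L|\leq\frakc$, then $G_K$ lifts to $L$ if and only if
$L\cong\Omega_p$ over $\bbC_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $G_K$ lifts to $L$. By Theorem \ref{thm:main} and Lemma
\ref{lem:classify}, we have $L\cong W(k_L)((p^\bbR))$ with $|k_L|\geq\frakc$. So
$k$ embeds in $k_L$ over $\bar\bbF_p$, and $k\cong k_L$ if $|k_L|\leq\frakc$.
This proves (1) and the direct implication in (2).

It remains to lift $G_K$ to $\Omega_p$. Fix a nonprincipal ultrafilter on the
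positive integers. Let $L_0$ be the ring of bounded sequences in $\bar K$, modulo
the sequences that tend to $0$ along the ultrafilter. This ultrapower is a
spherically complete algebraically closed extension of $\bbC_p$
(cf. \cite{Diarra} and \cite[Chapter 3, Section 2]{Robert}). The termwise action
lifts $G_K$ to $L_0$. Since $|L_0|\leq\frakc^{\aleph_0}=\frakc$, the implication
just proved gives $L_0\cong\Omega_p$ over $\bbC_p$.
\end{proof}

\section{The conjugacy class of the canonical Frobenius}
\paragraph*{\textbf{Convention}}
In this section $K$ is a non-archimedean local field of either characteristic,
with residue field $\bbF_q$ and uniformizer $\pi$, and $G_K$ is the Galois group
of its separable closure.

We reduce to characteristic $p$ in Section \ref{sub:tilt}, and determine the
class of $\varphi_\pi$ in Section \ref{sub:KG}.

\subsection{Reduction to characteristic $p$}\label{sub:tilt}
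Let $\bbL_\pi$ be the field of series $\sum_{x\in\bbQ}[a_x]\pi^x$ with
$a_x\in\bar\bbF_q$ and well-ordered support. It is an algebraically closed
extension of $K$ (cf. \cite[Section 2]{Efimov}), and we take the separable
closure of $K$ inside it. The group
\[
T=\Hom(\bbQ/\bbZ,\bar\bbF_q^\times)\rtimes\Gal(\bar\bbF_q/\bbF_q)
\]
acts on $\bbL_\pi$ by the $K$-automorphisms
\[
(\xi,g)\cdot\sum[a_x]\pi^x=\sum[\xi(x)g(a_x)]\pi^x .
\]
This gives a homomorphism $s_\pi\colon T\to G_K$. We have
$\varphi_\pi=s_\pi(1,\mathrm{Fr}_q)$, where $\mathrm{Fr}_q(a)=a^q$.

For the field $\bbF_q((t))$ with uniformizer $t$, we write
$\bbL_t=\bar\bbF_q((t^\bbQ))$, $s_t$ and $\varphi_t$. We define an embedding
\[
\iota\colon G_{\bbF_q((t))}\longrightarrow G_K .
\]
If $K$ has characteristic $p$, it is the isomorphism given by $t=\pi$. If $K$ has
characteristic $0$, put $K_\infty=\bigcup_nK(\pi^{1/p^n})$. The completion of
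$K_\infty$ is perfectoid, and its tilt is the completed perfection of
$\bbF_q((t))$, where $t=(\pi^{1/p^n})_n$. By the theorem of Fontaine and
Wintenberger (cf. \cite{Wintenberger} and \cite[Theorem 3.7]{Scholze}),
$\bbC_p^\flat$ is a completed algebraic closure of $\bbF_q((t))$, and the action
of $G_{K_\infty}$ on it gives an isomorphism $G_{K_\infty}\to G_{\bbF_q((t))}$.
We let $\iota$ be the inverse of this isomorphism.

\begin{lemma}\label{lem:tilt}
We have $s_\pi=\iota\circ s_t$. In particular $\varphi_\pi=\iota(\varphi_t)$.
\end{lemma}
\begin{proof}
We may assume that $K$ has characteristic $0$. The Teichm\"uller map is
multiplicative, and additive modulo $\pi$. Hence
\[
\calO_{\bbL_\pi}/\pi\longrightarrow\calO_{\bbL_t}/t,\qquad
\sum_{0\leq x<1}[a_x]\pi^x\longmapsto\sum_{0\leq x<1}a_xt^x
\]
is a $T$-equivariant ring isomorphism. The ring $\calO_{\bbL_t}$ is perfect and
$t$-adically complete. Taking the inverse limit under Frobenius, we get a
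$T$-equivariant identification $\bbL_\pi^\flat=\bbL_t$.

Since $\bar\bbF_q^\times$ has no $p$-torsion, $T$ fixes every $\pi^{1/p^n}$, so
$s_\pi(T)\subseteq G_{K_\infty}$. The inclusion $\bbC_p\subseteq\bbL_\pi$ is
$T$-equivariant, and so is its tilt $\bbC_p^\flat\subseteq\bbL_t$. Thus, for
$\tau\in T$, the element $s_\pi(\tau)$ acts on $\bbC_p^\flat$ as $s_t(\tau)$.
\end{proof}

\subsection{The Katz--Gabber extension}\label{sub:KG}
For $m$ prime to $p$, let $\calK_m\subseteq\bbL_t$ be the maximal pro-$p$ Galois
extension of $\bar\bbF_q(t^{1/m})$ that is unramified outside $t=0$. Put
\[
\calK_0=\bigcup_{p\nmid m}\bar\bbF_q(t^{1/m}),\qquad
\calK=\bigcup_{p\nmid m}\calK_m .
\]
Both fields are Galois over $\bbF_q(t)$. By Kummer theory, the action of $T$
identifies $T$ with $\Gal(\calK_0/\bbF_q(t))$. The finite subextensions of
$\calK/\bbF_q(t)$ are the function fields of the connected special coverings of
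\cite{Katz}, with the roles of $0$ and $\infty$ exchanged. In these terms,
\cite[Main Theorem 1.4.1]{Katz} reads as follows.

\begin{theorem}[Katz--Gabber]
The restriction map $G_{\bbF_q((t))}\to\Gal(\calK/\bbF_q(t))$ is an isomorphism.
\end{theorem}

We identify these two groups. The wild inertia group becomes
$\Gal(\calK/\calK_0)$. Let $R$ be the integral closure of $\bbF_q[t^{-1}]$ in
$\calK$. The places of $\calK$ above $t=\infty$ are the maximal ideals of $R$
that contain $t^{-1}$.

\begin{theorem}\label{thm:frob}\leavevmode
\begin{enumerate}
\item The elements of $R$ whose constant coefficient is zero form a place
$\frakp$ of $\calK$ above $\infty$.
\item The map $s_t$ is an isomorphism from $T$ onto the decomposition group of
$\frakp$.
\item For each place $\frakp'$ of $\calK$ above $\infty$, there is a unique
element $\mathrm{Fr}_{\frakp'}$ of its decomposition group that induces
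$\mathrm{Fr}_q$ on $\bar\bbF_q$ and fixes $t^{1/m}$ for all $m$ prime to $p$.
These elements form a single orbit under conjugation by wild inertia, and
\[
\varphi_\pi=\iota(\mathrm{Fr}_{\frakp}).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $A\subseteq\bbL_t$ be the subring of series with support in
$(-\infty,0]$. The constant coefficient defines a ring homomorphism
$\varepsilon\colon A\to\bar\bbF_q$. By Lemma \ref{lem:RA} below,
$R\subseteq A$. Since $\bar\bbF_q\subseteq R$ and $\varepsilon(t^{-1})=0$, the
kernel $\frakp$ of $\varepsilon|_R$ is a maximal ideal containing $t^{-1}$.

(2) The field $\calK_0$ has exactly one place above $\infty$. The place $\infty$
of $\bar\bbF_q(t^{1/m})$ is unramified in $\calK_m$ and has algebraically closed
residue field, so it splits completely in $\calK_m$. It follows that
$\Gal(\calK/\calK_0)$ acts simply transitively on the places of $\calK$ above
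$\infty$. The decomposition group of each such place therefore maps
isomorphically onto $\Gal(\calK_0/\bbF_q(t))=T$.

The action of $T$ on $\bbL_t$ preserves $R$ and does not change supports. So
$s_t(T)$ is contained in the decomposition group of $\frakp$. The composite of
$s_t$ with restriction to $\calK_0$ is the identity of $T$, and the assertion
follows.

(3) The conditions on $\mathrm{Fr}_{\frakp'}$ say that its restriction to
$\calK_0$ is $(1,\mathrm{Fr}_q)\in T$. Existence and uniqueness thus follow from
the proof of (2). By uniqueness,
$\mathrm{Fr}_{g\frakp'}=g\,\mathrm{Fr}_{\frakp'}\,g^{-1}$ for
$g\in\Gal(\calK/\calK_0)$, so these elements form one orbit. By (2) we have
$\mathrm{Fr}_\frakp=\varphi_t$, and Lemma \ref{lem:tilt} finishes the proof.
\end{proof}

The remaining lemma uses the solution of Artin--Schreier equations in $\bbL_t$
that goes back to Abhyankar \cite{Abhyankar} (see also \cite{Kedlaya}).

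\begin{lemma}\label{lem:RA}
Every element of $R$ has its support in $(-\infty,0]$.
\end{lemma}
\begin{proof}
We first show that, for $a\in A$, all roots of $Z^p-Z=a$ lie in $A$. Write
$a=a_-+\varepsilon(a)$, so that $\Supp(a_-)\subseteq(-\infty,0)$. This support is
bounded below. Hence, for each $x<0$, only finitely many of the sets
$p^{-n}\Supp(a_-)$ meet $(-\infty,x]$. It follows that
\[
z_-=\sum_{n\geq1}a_-^{1/p^n}
\]
is a well-defined element of $A$, and $z_-^p-z_-=a_-$. The roots of $Z^p-Z=a$ are
the elements $z_-+c$, where $c\in\bar\bbF_q$ and $c^p-c=\varepsilon(a)$. They lie
in $A$.

Now any element of $R$ lies in a finite Galois subextension $E$ of some
$\calK_m/\bar\bbF_q(t^{1/m})$. Its Galois group is a $p$-group, so there is a
tower
\[
\bar\bbF_q(t^{1/m})=E_0\subset E_1\subset\dots\subset E_r=E
\]
of cyclic extensions of degree $p$. Put $R_i=R\cap E_i$. Then
$R_0=\bar\bbF_q[t^{-1/m}]\subseteq A$. Each $R_{i+1}$ is an \'etale
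$\bbZ/p\bbZ$-torsor over $R_i$. By Artin--Schreier theory over an affine scheme,
$R_{i+1}=R_i[z]$ with $z^p-z\in R_i$. By induction, $R_i\subseteq A$ for all $i$.
\end{proof}

We can now read off the permutation that $\varphi_\pi$ induces on the roots of
any separable polynomial $f\in K[X]$. Let $Y$ be the set of these roots. Through
$\iota$ it is a finite $\Gal(\calK/\bbF_q(t))$-set, so
$Y=\Hom_{\bbF_q(t)}(E,\calK)$ for a finite \'etale $\bbF_q(t)$-algebra $E$ split
by $\calK$. Choose $m$ such that $\calK_m$ splits $E$, and let $\calO$ be the
integral closure of $\bbF_q[t^{-1/m}]$ in
$E\otimes_{\bbF_q(t)}\bbF_q(t^{1/m})$.

\begin{corollary}\label{cor:roots}
There is a bijection
\[
Y\longrightarrow\Hom_{\bbF_q}\bigl(\calO/t^{-1/m}\calO,\ \bar\bbF_q\bigr)
\]
that carries $\varphi_\pi$ to $\mathrm{Fr}_q$. In particular, the number of roots
of $f$ whose expansion in $\bbL_\pi$ has all its coefficients in $\bbF_q$ equals
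the number of $\bbF_q$-points of $\calO/t^{-1/m}\calO$.
\end{corollary}
\begin{proof}
The algebra $\calO$ is finite \'etale over $\bbF_q[t^{-1/m}]$, and $Y$ is the set
of its $R$-points. As $R$ is a normal domain whose fraction field splits $\calO$,
we have $\calO\otimes_{\bbF_q[t^{-1/m}]}R\cong R^Y$. So composition with
$\varepsilon\colon R\to\bar\bbF_q$ is a bijection as stated. It has the required
property because $\varphi_t$ fixes $t^{1/m}$ and
$\varepsilon\circ\varphi_t=\mathrm{Fr}_q\circ\varepsilon$.
\end{proof}

\begin{remark}
For $K=\bbF_q((t))$, Theorem \ref{thm:frob} explains the sign in Theorem
\ref{thm:efimov}. Let $\mathrm{Art}_0$ and $\mathrm{Art}_\infty$ be the local
Artin maps with values in $\Gal(\calK/\bbF_q(t))^{\mathrm{ab}}$. The
decomposition group at $\infty$ in this quotient acts faithfully on
$\bar\bbF_q(t^{1/(q-1)})$. The uniformizer $-t^{-1}$ at $\infty$ is the norm of
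$-t^{-1/(q-1)}$, so $\mathrm{Art}_\infty(-t^{-1})$ is the image of $\varphi_t$.
The global reciprocity law, applied to $-t$, gives
$\mathrm{Art}_\infty(-t^{-1})=\mathrm{Art}_0(-t)$.
\end{remark}

\begin{example}
Let $P\in\bbF_q[X]$ be a composite of polynomials, each of which is a separable
additive polynomial plus a constant. Then $P$ defines a finite \'etale covering
of the affine line whose geometric monodromy group is a $p$-group, in general
non-abelian. For $f=P(X)-t^{-1}$ over $\bbF_q((t))$ we can take $m=1$ and
$\calO=\bbF_q[X]$. By Corollary \ref{cor:roots}, the lengths of the cycles of
$\varphi_t$ on the roots of $f$ are the degrees of the irreducible factors of $P$
over $\bbF_q$.
\end{example}

\end{document}
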